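\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}

\title[Complexifications of rationally hyperbolic manifolds]{Complexifications of rationally hyperbolic manifolds away from the prime 2}
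\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A question of Totaro, combined with Bott's conjecture, predicts that a closed manifold with finite fundamental group and a good complexification has a rationally elliptic universal cover. We prove that this fails if the real and complex loci are compared in homology with coefficients in $\ZZ[1/2]$. To every simple polytope we attach a smooth quasi-affine real variety with compact real locus. Its real and complex loci are simply connected, and the inclusion between them is a homotopy equivalence away from $2$. The pentagon gives a rationally hyperbolic manifold of dimension $17$. After multiplying the manifold by a real projective space, the variety can be chosen affine. The integral problem is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Lie group $G$ is the set of real points of an affine algebraic group, and the polar decomposition shows that the inclusion
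$$G \hookrightarrow G_\CC$$
is a homotopy equivalence. In the same way, the sphere $S^d$ is a deformation retract of the complex affine quadric $x_0^2+\dots+x_d^2=1$. By the theorem of Nash and Tognoli \cite{Nash,Tognoli}, every closed smooth manifold is the real locus of a smooth affine variety. However, the complex locus of such a model usually has much more topology than the manifold.

A \emph{good complexification} of a closed manifold $M$ is a smooth affine variety $U$ over $\RR$ such that $U(\RR)$ is diffeomorphic to $M$ and the inclusion $U(\RR)\to U(\CC)$ is a homotopy equivalence \cite{Totaro}. Kulkarni proved that such a manifold has nonnegative Euler characteristic \cite{Kulkarni}. Totaro showed that its odd Betti numbers vanish if the Euler characteristic is positive, and that its Pontrjagin numbers vanish otherwise \cite[Theorem 1.1]{Totaro}. He also found good complexifications of the nonnegatively curved manifolds of Cheeger and of Grove--Ziller, and asked the following:

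\begin{question}\cite{Totaro}\label{totaro question}
Does a closed manifold have a good complexification if and only if it has a Riemannian metric of nonnegative sectional curvature?
\end{question}

A simply connected closed manifold $M$ is called \emph{rationally elliptic} if $\bigoplus_k\pi_k(M)\otimes\QQ$ is finite-dimensional, and \emph{rationally hyperbolic} otherwise. On the Riemannian side of Question \ref{totaro question} there is a conjecture attributed to Bott.

\begin{conjecture}\cite{GroveHalperin}
A simply connected closed manifold of nonnegative sectional curvature is rationally elliptic.
\end{conjecture}

Together they lead to a question in which curvature no longer appears:

\begin{question}\label{elliptic question}
Let $M$ be a closed manifold with finite fundamental group that has a good complexification. Is the universal cover of $M$ rationally elliptic?
\end{question}

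There is evidence for a positive answer. Biswas and Mj answered Question \ref{totaro question} affirmatively in dimension $3$ \cite{BiswasMj}. McLean proved that if the free loop space homology of $M$ grows exponentially, then $T^*M$ is not symplectomorphic to a smooth affine variety \cite{McLean}.

The theorems of Kulkarni and Totaro come from mixed Hodge theory, which concerns rational cohomology. It is therefore natural to ask whether ellipticity already follows when the real and complex loci have the same rational homology. For models of the noncompact manifold $\RR^2$, this condition was studied by Dubouloz and Mangolte \cite{DuboulozMangolte}. We use a stronger condition, in which only the prime $2$ is inverted. Throughout the article, $\Lambda=\ZZ[1/2]$.

\begin{definition}
A \emph{$\Lambda$-complexification} of a closed manifold $M$ is a smooth variety $U$ over $\RR$ such that $U(\RR)$ is diffeomorphic to $M$ and the inclusion induces an isomorphism
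$$H_*(U(\RR);\Lambda)\xrightarrow{\ \sim\ }H_*(U(\CC);\Lambda).$$
\end{definition}

Let $P=\{b\in\RR^n \mid l_1(b)\geq0,\dots,l_m(b)\geq 0\}$ be a simple $n$-dimensional polytope with $m$ facets, and let $\HH$ denote the quaternions. Put
$$M_P=\{(b,u_1,\dots,u_m)\in\RR^n\times\HH^m \mid |u_i|^2=l_i(b)\text{ for all }i\}.$$
This is a closed manifold of dimension $n+3m$. It is the quaternionic version of the moment-angle manifold of $P$; see \cite{DJ,Scott,BosioMeersseman,BP}. Our main theorem is the following:

\begin{theorem}(Theorem \ref{main theorem})
For every simple polytope $P$, the manifold $M_P$ has a quasi-affine $\Lambda$-complexification $U_P$. Both $M_P$ and $U_P(\CC)$ are simply connected, and the inclusion induces isomorphisms $\pi_k(M_P)\otimes\Lambda\cong\pi_k(U_P(\CC))\otimes\Lambda$ for all $k\geq2$.
\end{theorem}

The manifold $M_P$ is rationally hyperbolic unless $P$ is combinatorially a product of simplices (Proposition \ref{general polytope}). The smallest case is the pentagon.

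\begin{corollary}(Corollary \ref{main corollary}(1))
In dimension $17$, and in every dimension at least $19$, there is a simply connected rationally hyperbolic closed manifold with a quasi-affine $\Lambda$-complexification.
\end{corollary}

Jouanolou's device \cite{Jouanolou} replaces a quasi-affine variety by an affine bundle over it whose total space is affine. This destroys the compactness of the real locus. We give a variant that preserves compactness, using the fact that $\RP^{2k}$ is $\Lambda$-acyclic.

\begin{theorem}(Theorem \ref{affine theorem})
If a closed manifold $M$ has a quasi-affine $\Lambda$-complexification, then $M\times\RP^{2k}$ has an affine $\Lambda$-complexification for all sufficiently large $k$.
\end{theorem}

Thus Question \ref{elliptic question} has a negative answer when homotopy equivalence is replaced by isomorphism in $\Lambda$-homology, and hence also for rational homology:

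\begin{corollary}(Corollary \ref{main corollary}(2))
There is a closed manifold with fundamental group $\ZZ/2$ and rationally hyperbolic universal cover that has an affine $\Lambda$-complexification.
\end{corollary}

We know of no earlier examples with the properties in either corollary. They do not answer Question \ref{totaro question} or Question \ref{elliptic question} as stated. The construction needs $2$ to be inverted, and we have no hyperbolic example that is both affine and simply connected. What the examples show is that a proof of ellipticity must use more than the smoothness of $U$ and a rational homotopy equivalence $U(\RR)\to U(\CC)$. It must also use more than affineness and an isomorphism in rational homology.

The idea of the construction is as follows. The equations of $M_P$ define an affine variety. In general this variety has the wrong homology, because the hyperplanes $l_i=0$ also meet outside $P$. We correct it by deleting subvarieties lying over these unwanted intersections. The deleted subvarieties must be defined over $\RR$ and must link $M_P$. They are built from the cone over a rational quartic curve with no real points.

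\subsection{Outline}
In Section \ref{cone section}, we study the quartic cone and its complement. In Section \ref{family section}, we compute the cohomology of a degenerating family of complexified $3$-spheres from which this cone has been removed. Section \ref{main section} contains the proof of the main theorem. In Section \ref{affine section}, we pass from quasi-affine to affine varieties. In Section \ref{application section}, we deduce the two corollaries and state the questions that remain.

\section{Properties of a quartic cone}\label{cone section}

Homology and cohomology have coefficients in $\Lambda$ unless other coefficients are shown. The (co)homology of a variety means that of its complex points.

Let $V$ be the four-dimensional affine space over $\RR$ with $V(\RR)=\HH$. We identify $V(\CC)$ with the space of complex $2\times2$ matrices, on which complex conjugation acts by
$$\sigma\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\bar d&-\bar c\\-\bar b&\bar a\end{pmatrix}.$$
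The determinant is a regular function $N$ on $V$, defined over $\RR$, and $N(u)=|u|^2$ for $u\in\HH$. The origin is its only critical point. Consider the map $\nu:\CC^2\to V(\CC)$ given by
$$\nu(s,t)=\begin{pmatrix}s\\t\end{pmatrix}\begin{pmatrix}s^3&t^3\end{pmatrix}=\begin{pmatrix}s^4&st^3\\s^3t&t^4\end{pmatrix}.$$
It is finite, so its image $Z$ is a closed surface contained in $\{N=0\}$. This surface is the affine cone over Macaulay's rational quartic curve. Since
$$\sigma(\nu(s,t))=\nu(-\bar t,\bar s),$$
it is defined over $\RR$. Since $N$ is positive definite on $\HH$, we have $Z(\RR)=\{0\}$. Put
$$V^\circ=V\setminus Z,\qquad F=\{u\in V^\circ\mid N(u)=0\}.$$
Then $N:V^\circ\to\mathbb A^1$ is a smooth morphism, $F$ is a smooth divisor, and $(V^\circ\setminus F)(\CC)=GL_2(\CC)$.

\begin{lemma}\label{complement}
The group $H^k(V^\circ)$ is isomorphic to $\Lambda$ for $k=0,3$, and is zero otherwise.
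\end{lemma}
\begin{proof}
If $(s,t)\neq0$, then the column space of $\nu(s,t)$ is spanned by $(s,t)$. Since $\nu$ is homogeneous of degree $4$, its fibers are the orbits of the group $\mu_4$ acting by scalars. Thus $Z(\CC)$ is homeomorphic to $\CC^2/\mu_4$. As $4$ is invertible in $\Lambda$, we have
$$H^k_c(Z)=H^k_c(\CC^2)^{\mu_4}.$$
This is $\Lambda$ for $k=4$ and zero otherwise. The localization sequence
$$\dots\to H^{k-1}_c(Z)\to H^k_c(V^\circ)\to H^k_c(V)\to H^k_c(Z)\to\cdots$$
shows that $H_c^k(V^\circ)$ is $\Lambda$ for $k=5,8$ and zero otherwise. The lemma follows from Poincar\'e duality and the universal coefficient theorem.
\end{proof}

\begin{lemma}\label{zero fiber}
The manifold $F(\CC)$ is homotopy equivalent to $\RP^3$. In particular, $H^k(F)$ is isomorphic to $\Lambda$ for $k=0,3$, and is zero otherwise.
\end{lemma}
\begin{proof}
Consider the pairs consisting of a line in $\CC^2$ and a matrix whose two columns lie in that line. They form the total space of the bundle $\cO(-1)^{\oplus2}$ over $\PP^1_\CC$. Forgetting the line identifies the complement of the zero section with the set of matrices of rank one.

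Over the point $[s:t]$, the matrices lying in $Z$ are the multiples of $\nu(s,t)$. They form a line subbundle $L\cong\cO(-4)$, and $F(\CC)$ is the complement of $L$. The quotient $\cO(-1)^{\oplus2}/L$ has degree $2$. Therefore, $F(\CC)$ is a bundle of affine lines over the complement of the zero section in $\cO(2)$. The latter retracts onto the circle bundle of Euler number $2$ over $S^2$, which is $\RP^3$.
\end{proof}

Thus every fiber of $N:V^\circ\to\mathbb A^1$ has the $\Lambda$-cohomology of $S^3$. We next show that one class generates the top cohomology of all the fibers.

\begin{proposition}\label{class alpha}
Let $\alpha$ be a generator of $H^3(V^\circ)$. Then $\alpha$ restricts to a generator of $H^3$ on every fiber of $N:V^\circ(\CC)\to\CC$. It also restricts to a generator on every sphere $\{u\in\HH\mid|u|^2=c\}$ with $c>0$.
\end{proposition}
\begin{proof}
The Gysin sequence of the smooth divisor $F$ is
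$$\dots\to H^{k-2}(F)\to H^k(V^\circ)\to H^k(GL_2(\CC))\xrightarrow{\operatorname{res}}H^{k-1}(F)\to H^{k+1}(V^\circ)\to\cdots.$$
By Lemma \ref{zero fiber}, $H^1(F)=H^2(F)=0$. Hence $\alpha$ restricts to a generator of $H^3(GL_2(\CC))$. Now $GL_2(\CC)$ is isomorphic to $\CC^*\times SL_2(\CC)$ as a space over $\CC^*$, and $SL_2(\CC)$ retracts onto the unit sphere of $\HH$. This proves the assertions about the nonzero fibers and the spheres.

Let $\theta\in H^1(GL_2(\CC))$ be the pullback under $N$ of a generator of $H^1(\CC^*;\ZZ)$. Since $N$ vanishes to order one along $F$, the residue of $\theta$ is $\pm1$. The class $\theta\cup\alpha$ generates $H^4(GL_2(\CC))$, and
$$\operatorname{res}(\theta\cup\alpha)=\pm\alpha|_F.$$
By Lemma \ref{complement}, $H^5(V^\circ)=0$, so the residue map onto $H^3(F)$ is surjective. Therefore, $\alpha|_F$ is a generator.
\end{proof}

\section{Cohomology of degenerating families of spheres}\label{family section}

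Let $g$ be a regular function on a variety $B$. The equation $N(u)=g(b)$ defines a family of complexified $3$-spheres over $B$, and these collapse over the zeros of $g$. After $Z$ is removed, $\Lambda$-cohomology no longer detects the collapse.

\begin{proposition}\label{leray hirsch}
Let $B$ be a smooth complex variety, and let $g$ be a regular function on $B$ with no critical point on $\{g=0\}$. Put
$$E=\{(b,u)\in B\times V^\circ\mid N(u)=g(b)\},$$
and denote the pullback of $\alpha$ to $E$ again by $\alpha$. Then the projection $\pi:E\to B$ is smooth of relative dimension $3$, and
$$H^k(B)\oplus H^{k-3}(B)\to H^k(E),\qquad (x,y)\mapsto\pi^*x+\pi^*y\cup\alpha,$$
is an isomorphism for every $k$.
\end{proposition}
\begin{proof}
The morphism $\pi$ is a base change of $N:V^\circ\to\mathbb A^1$, so it is smooth. Let $B_0=\{g=0\}$ and $B^*=B\setminus B_0$, and let $E_0$ and $E^*$ be their preimages in $E$. Then
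$$E_0=B_0\times F,\qquad E^*\cong B^*\times SL_2,$$
where the second isomorphism is given by $u=\gamma\cdot\operatorname{diag}(g(b),1)$ with $\gamma\in SL_2$. By Proposition \ref{class alpha} and the Leray--Hirsch theorem, the map in the statement is an isomorphism for $E_0\to B_0$ and for $E^*\to B^*$.

The same formula defines a map from the direct sum of two copies of the long exact sequence of $(B,B^*)$, one of them shifted by $3$, to the long exact sequence of $(E,E^*)$. Since $B_0$ is a smooth divisor and $\pi$ is smooth, the Thom class of $E_0$ is the pullback of the Thom class of $B_0$. Under the Thom isomorphisms, the map
$$H^k(B,B^*)\oplus H^{k-3}(B,B^*)\to H^k(E,E^*)$$
therefore becomes the isomorphism
$$H^{k-2}(B_0)\oplus H^{k-5}(B_0)\to H^{k-2}(E_0).$$
The five lemma completes the proof.
\end{proof}

We also need the following standard consequence of the Mayer--Vietoris sequence.

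\begin{lemma}\label{mayer vietoris}
Let $f:X\to Y$ be a continuous map, and let $\mathcal Y$ be a finite open cover of $Y$ that is closed under intersection. Suppose that $f^{-1}(Y')\to Y'$ is a homology isomorphism for every $Y'\in\mathcal Y$. Then $f$ is a homology isomorphism.
\end{lemma}
\begin{proof}
We show by induction on $r$ that $f$ is a homology isomorphism over every union $Y_1\cup\dots\cup Y_r$ of members of $\mathcal Y$. The intersection of $Y_1\cup\dots\cup Y_{r-1}$ with $Y_r$ is a union of $r-1$ members of $\mathcal Y$. The inductive step follows from the Mayer--Vietoris sequence and the five lemma.
\end{proof}

\section{Complexifications of quaternionic moment-angle manifolds}\label{main section}

Let $P\subset\RR^n$ be a simple $n$-dimensional polytope, defined by affine functions $l_1,\dots,l_m$, one for each facet. For $I\subset[m]=\{1,\dots,m\}$, put
$$P_I=\{b\in P\mid l_i(b)=0\text{ for all }i\in I\}.$$
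The \emph{nerve} of $P$ is the simplicial complex $K=\{I\mid P_I\neq\emptyset\}$. Since $P$ is simple, every $I\in K$ has the following two properties:
\begin{enumerate}
\item the functions $l_i$ with $i\in I$ form part of an affine coordinate system on $\RR^n$;
\item every $l_j$ with $j\notin I$ is positive on the relative interior of $P_I$.
\end{enumerate}

Consider the affine scheme over $\RR$
$$X_P=\{(b,u_1,\dots,u_m)\in\mathbb A^n\times V^m\mid N(u_i)=l_i(b)\text{ for all }i\},$$
whose real locus is $M_P$. For $I\in K$, define the open subschemes
$$U_I=\{(b,u)\in X_P\mid u_j\notin Z\text{ for all }j\notin I\},\qquad U_P=\bigcup_{I\in K}U_I.$$
This imitates the open set in Cox's quotient construction of a toric variety \cite{Cox}, with the pair $(V,Z)$ in place of $(\mathbb A^1,0)$. Note that $U_I\cap U_J=U_{I\cap J}$.

\begin{theorem}\label{main theorem}
The scheme $U_P$ is a smooth quasi-affine variety of dimension $n+3m$, and it is a $\Lambda$-complexification of $M_P$. Both $M_P$ and $U_P(\CC)$ are simply connected, and the inclusion induces isomorphisms $\pi_k(M_P)\otimes\Lambda\cong\pi_k(U_P(\CC))\otimes\Lambda$ for all $k\geq2$.
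\end{theorem}
\begin{proof}
Let $(b,u)$ be a real point of $X_P$. Then $b\in P$, since $l_i(b)=|u_i|^2\geq0$. As $Z(\RR)=\{0\}$, we have
$$\{i\mid u_i\in Z\}=\{i\mid l_i(b)=0\}\in K.$$
Thus $U_P(\RR)=X_P(\RR)=M_P$. This set is compact because $P$ is compact.

For $I\in K$, put $M_I=U_I(\RR)$. Choose a point $b_I$ in the relative interior of $P_I$, and let
$$T_I=\{(b,u)\in M_P\mid b=b_I\}\cong\prod_{j\notin I}S^3.$$
We first prove two claims.
\begin{enumerate}
\item \textbf{Claim 1:} The inclusion $T_I\to M_I$ is a homotopy equivalence.
\item \textbf{Claim 2:} The scheme $U_I$ is smooth of dimension $n+3m$, and the inclusion $T_I\to U_I(\CC)$ is a homology isomorphism.
\end{enumerate}
Both proofs use the auxiliary variety
$$B_I=\{(b,(u_i)_{i\in I})\in\mathbb A^n\times V^I\mid N(u_i)=l_i(b)\text{ for all }i\in I\}.$$

\textbf{Proof of Claim 1.} Let $\Omega_I\subset B_I(\RR)$ be the open set on which $l_j>0$ for all $j\notin I$. Dividing each $u_j$ with $j\notin I$ by its length gives a homeomorphism
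$$M_I\cong\Omega_I\times\prod_{j\notin I}S^3.$$
Under this homeomorphism, $T_I$ is the fiber over $(b_I,0)$. The homotopy
$$\bigl(b,(u_i)_{i\in I}\bigr)\mapsto\bigl((1-\tau)b_I+\tau b,\ (\sqrt\tau\,u_i)_{i\in I}\bigr),\qquad 0\leq\tau\leq1,$$
contracts $\Omega_I$ to this point. This proves Claim 1.

\textbf{Proof of Claim 2.} By property (1), we may complete the $l_i$ with $i\in I$ to an affine coordinate system by coordinates $z_1,\dots,z_{n-|I|}$. Then $B_I\cong\mathbb A^{n-|I|}\times V^I$ is an affine space of dimension $n+3|I|$. For $j\notin I$, the function $l_j$ on $B_I$ has the form
$$l_j=c_j+\lambda_j(z)+\sum_{i\in I}a_{ij}N(u_i),$$
where $c_j,a_{ij}\in\RR$ and $\lambda_j$ is a linear form.

Suppose that $l_j$ has a critical point on $B_I(\CC)$. Then $\lambda_j=0$, and $a_{ij}u_i=0$ at this point for every $i\in I$. Hence the critical value is $c_j$. Since $\lambda_j=0$, we also have $c_j=l_j(b_I)$, which is positive by property (2). Thus $l_j$ has no critical point on $\{l_j=0\}$. The same is true for its pullback to any variety that is smooth over $B_I$.

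The scheme $U_I$ is obtained from $B_I$ by adjoining, for one index $j\notin I$ at a time, a variable $u_j\in V^\circ$ subject to $N(u_j)=l_j$. By the preceding paragraph, Proposition \ref{leray hirsch} applies at every step. Therefore, $U_I$ is smooth of dimension $n+3m$. Moreover, if $\alpha_j$ denotes the pullback of $\alpha$ under $u_j$, then $H^*(U_I)$ is a free $\Lambda$-module with basis
$$\prod_{j\in J}\alpha_j,\qquad J\subset[m]\setminus I.$$
By Proposition \ref{class alpha}, these classes restrict to a basis of $H^*(T_I)$. Thus the inclusion is a cohomology isomorphism. All the homology groups involved are finitely generated over the principal ideal domain $\Lambda$, so it is also a homology isomorphism. This proves Claim 2.

The two claims show that $M_I\to U_I(\CC)$ is a homology isomorphism for every $I\in K$. By Lemma \ref{mayer vietoris}, so is $M_P\to U_P(\CC)$.

It remains to treat the homotopy groups. By Claim 1, the open sets $M_I$ are simply connected. They cover $M_P$, they all contain $M_\emptyset$, and the family is closed under intersection. By van Kampen's theorem, $M_P$ is simply connected. In particular, $U_P(\CC)$ is connected, and so it is irreducible.

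Let $Y=\{b\in\CC^n\mid l_1(b)\cdots l_m(b)\neq0\}$, and let $U^*\subset U_P(\CC)$ be its preimage. Then $U^*\cong Y\times SL_2(\CC)^m$, so $\pi_1(U^*)\to\pi_1(Y)$ is an isomorphism. Since $U^*$ is a dense Zariski open subset of a smooth variety, $\pi_1(U^*)\to\pi_1(U_P(\CC))$ is surjective. For every $c\in\CC$, the matrix
$$w(c)=\begin{pmatrix}0&1\\-c&0\end{pmatrix}$$
has determinant $c$. It does not lie in $Z$, because the only point of $Z$ with zero diagonal is the origin. Hence
$$b\mapsto\bigl(b,w(l_1(b)),\dots,w(l_m(b))\bigr)$$
is a section of $U_P(\CC)\to\CC^n$. Every loop in $U^*$ is homotopic to a loop in this section, and the section is contractible. Thus $U_P(\CC)$ is simply connected. The last assertion now follows from the Whitehead theorem modulo the class of finite abelian $2$-groups \cite{Serre}.
\end{proof}

\section{Affine complexifications}\label{affine section}

We first recall a form of the Vietoris--Begle theorem.

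\begin{lemma}\label{acyclic fibers}
Let $\pi:W\to U$ be a smooth surjective morphism of smooth complex varieties, of relative dimension $r$. Suppose that every fiber has the $\Lambda$-homology of a point. Then $\pi_*:H_*(W)\to H_*(U)$ is an isomorphism.
\end{lemma}
\begin{proof}
The stalk of $R^q\pi_!\Lambda$ at a point $p$ is $H^q_c(W_p)\cong H_{2r-q}(W_p)$. Therefore, $R^q\pi_!\Lambda=0$ for $q\neq2r$, and the trace map $R^{2r}\pi_!\Lambda\to\Lambda$ is an isomorphism. By the Leray spectral sequence, integration along the fibers gives isomorphisms $H^{k+2r}_c(W)\cong H^k_c(U)$. These maps are Poincar\'e dual to $\pi_*$.
\end{proof}

The next construction agrees with Jouanolou's affine bundle over a divisor with no real points. Away from this divisor, its fibers are good complexifications of $\RP^{2k}$.

\begin{theorem}\label{affine theorem}
Let $M$ be a closed manifold with a quasi-affine $\Lambda$-complexification $U$. Then $M\times\RP^{2k}$ has an affine $\Lambda$-complexification for all sufficiently large $k$.
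\end{theorem}
\begin{proof}
Embed $U$ as an open subvariety of an affine variety $X$ over $\RR$. For every large $k$, there are functions $g_0,\dots,g_{2k}\in\RR[X]$ whose common complex zero set is $X\setminus U$. Put $h=\sum g_i^2$, which is positive on $U(\RR)$. Consider the quadratic form over $\RR[X]$
$$q=(1-h)\Bigl(\sum_{i=0}^{2k}g_ix_i\Bigr)^2+h^2\sum_{i=0}^{2k}x_i^2,$$
and define
$$W=\{q\neq0\}\subset X\times\PP^{2k}.$$
This is a standard open subset of $\operatorname{Proj}\RR[X][x_0,\dots,x_{2k}]$, so it is affine. The matrix of $q$ is $h^2\operatorname{Id}+(1-h)gg^T$, where $g$ is the column vector of the $g_i$. Its determinant is
$$h^{4k}\bigl(h^2+(1-h)h\bigr)=h^{4k+1}.$$
We describe the fiber $W_p$ over a point $p\in X(\CC)$.

\textbf{Case 1:} $p\notin U(\CC)$. Then $g(p)=0$ and $h(p)=0$. Hence $q$ vanishes identically at $p$, and $W_p$ is empty.

\textbf{Case 2:} $p\in U(\CC)$ and $h(p)=0$. Then $q$ is the square of a nonzero linear form, so $W_p\cong\CC^{2k}$.

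\textbf{Case 3:} $h(p)\neq0$. Then $q$ is nondegenerate. Thus $W_p$ is the quotient of the affine quadric $\sum x_i^2=1$ by $\pm1$. This quadric retracts equivariantly onto $S^{2k}$, so $W_p$ is homotopy equivalent to $\RP^{2k}$.

Therefore, $W$ is an open subset of $U\times\PP^{2k}$, and $W\to U$ is a smooth surjection with $\Lambda$-acyclic fibers. By Lemma \ref{acyclic fibers}, it is a homology isomorphism.

At a real point of $U$, the eigenvalues of the matrix of $q$ are $h^2$ and $h$. Thus $q$ is positive definite there, and
$$W(\RR)=U(\RR)\times\RP^{2k}.$$
The maps $W(\RR)\to U(\RR)$, $U(\RR)\to U(\CC)$ and $W(\CC)\to U(\CC)$ are homology isomorphisms. Hence so is $W(\RR)\to W(\CC)$.
\end{proof}

\section{Application to rational ellipticity}\label{application section}

We keep the notation of Section \ref{main section}. For $I\in K$, put
$$A_I=\{u\in\HH^m\mid u_j\neq0\text{ for all }j\notin I\},\qquad A_K=\bigcup_{I\in K}A_I.$$
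Thus $A_K$ is the complement of the subspaces $\{u_j=0\text{ for all }j\in J\}$, where $J$ runs through the minimal nonfaces of $K$. The following comparison is well known for moment-angle manifolds \cite{BP}.

\begin{lemma}\label{arrangement}
The projection $M_P\to A_K$, $(b,u)\mapsto u$, is a rational homotopy equivalence.
\end{lemma}
\begin{proof}
The preimage of $A_I$ is $M_I$, and the composite $T_I\to M_I\to A_I$ is a homotopy equivalence. By Claim 1 in the proof of Theorem \ref{main theorem} and Lemma \ref{mayer vietoris}, the projection is a homology isomorphism. The manifold $M_P$ is simply connected. So is $A_K$, because the deleted subspaces have real codimension at least $8$.
\end{proof}

We use the following inequality of Friedlander and Halperin \cite{FH}; see also \cite[\S32]{FHT}. If $M$ is a simply connected rationally elliptic closed manifold of dimension $d$, then
\begin{equation}\label{FH inequality}
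\sum_{k\text{ odd}}k\cdot\dim_\QQ\bigl(\pi_k(M)\otimes\QQ\bigr)\leq2d-1.
\end{equation}

\begin{proposition}\label{polygon}
Let $P$ be a polygon with $m\geq5$ sides. Then the $(3m+2)$-manifold $M_P$ is rationally hyperbolic.
\end{proposition}
\begin{proof}
The minimal nonfaces of $K$ are the $r=m(m-3)/2$ pairs of nonadjacent sides. Hence $A_K=\RR^{4m}\setminus\Sigma$, where $\Sigma$ is a union of $r$ linear subspaces of codimension $8$. Any two of them meet in codimension at least $12$. It follows that $H_c^{4m-8}(\Sigma;\QQ)\cong\QQ^r$, and the higher groups vanish. By Alexander duality,
$$\widetilde H_k(A_K;\QQ)=0\ \text{ for }k<7,\qquad H_7(A_K;\QQ)\cong\QQ^r.$$
By Lemma \ref{arrangement} and the rational Hurewicz theorem, $\pi_7(M_P)\otimes\QQ\cong\QQ^r$. If $M_P$ were rationally elliptic, then \eqref{FH inequality} would give
$$\frac{7m(m-3)}2\leq6m+3.$$
For $m\geq5$, the left side is at least $7m$, which exceeds $6m+3$. This is a contradiction.
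\end{proof}

\begin{corollary}\label{main corollary}
\leavevmode
\begin{enumerate}
\item In dimension $17$, and in every dimension at least $19$, there is a simply connected rationally hyperbolic closed manifold with a quasi-affine $\Lambda$-complexification. The complex locus can be taken to be simply connected.
\item There is a closed manifold with fundamental group $\ZZ/2$ and rationally hyperbolic universal cover that has an affine $\Lambda$-complexification.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $P$ be a pentagon. Theorem \ref{main theorem} and Proposition \ref{polygon} give (1) in dimension $17$. For $d\geq2$, the product of $U_P$ with the quadric $x_0^2+\dots+x_d^2=1$ is a $\Lambda$-complexification of $M_P\times S^d$. This gives the other dimensions.

For (2), apply Theorem \ref{affine theorem} to $M_P$. The universal cover of $M_P\times\RP^{2k}$ is $M_P\times S^{2k}$, which is rationally hyperbolic.
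\end{proof}

\subsection{Further consequences and questions}
Bahri, Bendersky, Cohen and Gitler proved that the moment-angle complex of a simplicial complex is rationally elliptic exactly when the complex is a join of simplices and boundaries of simplices \cite{BBCG}. Equivalently, its minimal nonfaces are pairwise disjoint. This gives many more examples.

\begin{proposition}\label{general polytope}
Let $P$ be a simple polytope that is not combinatorially a product of simplices. Then $M_P$ is rationally hyperbolic.
\end{proposition}
\begin{proof}
Let $K'$ be the simplicial complex on $[m]\times\{1,2\}$ whose minimal nonfaces are the sets $J\times\{1,2\}$, where $J$ is a minimal nonface of $K$. Under the identification $\HH^m=\CC^{2m}$, the space $A_K$ is the complement of the coordinate subspace arrangement of $K'$. This complement is homotopy equivalent to the moment-angle complex of $K'$ \cite[\S4.7]{BP}.

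Suppose that $M_P$ is rationally elliptic. By Lemma \ref{arrangement} and \cite{BBCG}, the minimal nonfaces of $K'$ are pairwise disjoint, and hence so are those of $K$. Since $K$ is a sphere, it is not a cone. It is therefore a join of boundaries of simplices, which is the nerve of a product of simplices.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The prime $2$ cannot be removed from Lemma \ref{zero fiber} by choosing another curve of the same kind. Replace $(s^3,t^3)$ by a pair of coprime forms of degree $e$. The same proof shows that $F(\CC)$ is homotopy equivalent to the circle bundle of Euler number $e-1$ over $S^2$. The curve has degree $e+1$ and lies on a quadric with no real points. If it is defined over $\RR$, then its degree is even, and so $e-1$ is even.
\item For the regular pentagon, $U_P$ is not affine. Indeed, its complement in the smooth variety $X_P$ lies over the five points where the lines through nonadjacent sides meet. Over each of them it is $Z\times Z\times SL_2^3$, which has codimension $4$. The complement of an affine open subset has pure codimension $1$.
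\end{enumerate}
\end{remark}

Two problems therefore lie between our results and Question \ref{elliptic question}.

\begin{question}
Let $M$ be a simply connected closed manifold.
\begin{enumerate}
\item Suppose that $M$ has an affine $\Lambda$-complexification. Is $M$ rationally elliptic?
\item Suppose that $M$ is the real locus of a smooth quasi-projective variety $U$, and that $M\to U(\CC)$ is a homotopy equivalence. Is $M$ rationally elliptic?
\end{enumerate}
\end{question}

\end{document}
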